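\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}

\title[Finite actions and positive divergence]{Finite $C^{\infty}$-actions are described by a vector field: a proof by divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Turiel and Viruel: every finite group $G$ of diffeomorphisms of a connected manifold of dimension $\geq 2$ preserves a complete vector field whose automorphism group is $G\times\R$. The field is explicit on $|G|$ balls and has positive divergence elsewhere. Neither Morse theory nor a linearization theorem is needed.
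\end{abstract}

\maketitle

\section{Introduction}

The \emph{Inverse Galois Problem} for a class of structures asks which groups arise as their groups of automorphisms. A complete vector field is always preserved by its own flow, so in this case the question is which further symmetries can be prescribed. Turiel and Viruel \cite{TV} showed that any finite group action can:

\begin{theorem*}
Let $G$ be a finite group of diffeomorphisms of a connected $C^{\infty}$-manifold $M$ of dimension $m\geq 2$. Then $M$ carries a complete $G$-invariant vector field $X$, with flow $\Phi$, for which
$$G\times\R\longrightarrow\Aut(X),\qquad (g,t)\longmapsto g\circ\Phi_t,$$
is an isomorphism of groups.
\end{theorem*}

Their proof starts from an invariant Morse function, given by Wasserman's theorem \cite{WA}, and adapts a metric to it so that Sternberg's theorem \cite{ST} linearizes the gradient at each critical point. There may be infinitely many sources, with non-trivial isotropy. Each of them is made rigid by a family of half-lines in general position, labelled by chains of trajectories of different lengths. Two later works reach stronger conclusions, again starting from an invariant Morse function. Turiel and Viruel \cite{TV2} control all the homeomorphisms that commute with the flow, by means of infinitely many chains. Mundet i Riera \cite{MU} proves that on a compact manifold a generic invariant gradient field has the required property, using an equivariant version of Sternberg's theorem for families.

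Here we prove the theorem above, though not these two refinements, by elementary means. We prescribe a linear sink at the points of a single free orbit, mark one trajectory at each of them, and require the divergence of $X$ to be positive outside small balls around the sinks. This one inequality does three things. It distinguishes the prescribed zeros from all the others, it makes the union of the basins dense, and it forces an automorphism to be given by the same pair $(g,t)$ on neighbouring basins. Moreover it survives sums and averages, so that $X$ is obtained by adding up copies of one explicit field.

Several ideas are borrowed. From \cite{TV} come the plan of treating the basins first and matching them afterwards, the marking of a trajectory by an extra zero (a \emph{rivet}), and the use of $1$-jets of isometries. That positive divergence yields convergence of almost all trajectories, and that it is a convex condition, are the principles of Rantzer's dual Lyapunov theorem \cite{RA}. Lemma \ref{lem-linear} rests on an easy case of Kopell's result on maps commuting with a linear contraction \cite{KO}, which is also used in \cite{MU}. The cases we need are proved below.

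Section \ref{sec-2} collects the tools and Section \ref{sec-3} proves the theorem. Section \ref{sec-4} shows that the same vector field serves for manifolds with boundary, a case also treated in \cite{TV}. A routine lemma on series of vector fields is left to the Appendix. Background on flows, densities and divergence can be found in \cite{LE}.

\section{Preliminary notions}\label{sec-2}

All objects are $C^{\infty}$. Manifolds are Hausdorff and second countable and, until Section \ref{sec-4}, have no boundary. For a vector field $Z$ on $M$, we write $\Aut(Z)$ for the group of diffeomorphisms $f$ of $M$ with $f_*Z=Z$. If $Z$ is complete, these are the diffeomorphisms commuting with its flow.

A \emph{density} will be a measure $\mu$ that is written in every chart as $w\,dx$ with $w$ smooth and positive; no orientation is involved. The divergence of $Z$ with respect to $\mu$ is
$$\dv Z=\dv_\mu Z=\frac1w\sum_{j=1}^m\frac{\partial(wZ_j)}{\partial x_j}.$$
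It has the following familiar properties.

\begin{enumerate}[label={\rm (D\arabic*)}]
\item\label{D1} At a zero of $Z$, the divergence is the trace of the Jacobian matrix of $Z$. Hence every $f\in\Aut(Z)$ sends a zero to a zero with the same divergence.

\item\label{D2} If $\varphi$ is a diffeomorphism and $\varphi_*\mu=J\mu$, then
$$\dv(J\,\varphi_*Z)=J\cdot(\dv Z)\circ\varphi^{-1}.$$
Indeed, $\dv_\mu(JY)=J\dv_{J\mu}Y$ for every vector field $Y$.

\item\label{D3} (Liouville's formula.) If $Z$ is complete with flow $\Phi$, then $\Phi_t^*\mu=\Delta_t\,\mu$, where
$$\Delta_t(y)=\exp\int_0^t(\dv Z)(\Phi_s(y))\,ds.$$
\end{enumerate}

We also recall two facts about a connected manifold.

\begin{enumerate}[label={\rm (F\arabic*)}]
\item\label{F1} Its compactly supported diffeomorphisms act transitively on it. Indeed, flows of fields supported in a chart show that every orbit is open.

\item\label{F2} If an element of a finite group of diffeomorphisms fixes a point and has the identity as its differential there, then it is the identity. Indeed, it is an isometry of an averaged metric, and isometries are determined by their $1$-jet at one point.
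\end{enumerate}

From now on $A$ denotes a fixed diagonal matrix with entries
$$1\leq a_1<a_2<\dots<a_m<2.$$
Thus $\tr A<2m$, $\langle Ax,x\rangle\geq|x|^2$, and $|e^{-tA}x|\leq e^{-t}|x|$ for $t\geq0$.

\begin{lemma}\label{lem-linear}
Let $f$ be a map from an open ball centred at $0\in\R^m$ to $\R^m$ such that $f(e^{-tA}x)=e^{-tA}f(x)$ for all $x$ and all $t\geq0$. If $f$ fixes a point none of whose coordinates is zero, then $f$ is the identity.
\end{lemma}

\begin{proof}
Taking $x=0$ gives $f(0)=0$. The differential $L$ of $f$ at $0$ commutes with $e^{-A}$, so it is diagonal. The remainder $\rho=f-L$ also commutes with $e^{-tA}$, and $\rho(x)=O(|x|^2)$ at the origin. Hence, for fixed $x$ and $t\to+\infty$,
$$|\rho(x)|=|e^{tA}\rho(e^{-tA}x)|=O\bigl(e^{(a_m-2)t}\bigr)\longrightarrow0.$$
So $f=L$, and a diagonal matrix fixing a point with non-zero coordinates is the identity.
\end{proof}

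\section{The main result}\label{sec-3}

The whole section is taken up by the proof of the following statement.

\begin{theorem}[Turiel--Viruel]\label{thm-1}
If $M$ is a connected manifold of dimension $m\geq2$ and $G\subset\Diff(M)$ is a finite group, then there is a complete $G$-invariant vector field $X$ on $M$, with flow $\Phi$, such that $(g,t)\mapsto g\circ\Phi_t$ is an isomorphism from $G\times\R$ onto $\Aut(X)$.
\end{theorem}

Let $e$ be the neutral element of $G$. By \ref{F2}, the fixed set of each $g\neq e$ is nowhere dense, so some point $p$ has trivial isotropy. Choose a chart $U$ around $p$ whose translates $gU$, $g\in G$, are pairwise disjoint, and identify $U$ with $\R^m$ so that $p=0$. Let $B\subset U$ be the open unit ball, and let $q\in B$ be a point none of whose coordinates is zero.

Fix a $G$-invariant density $\mu$ with $\mu(M)<\infty$. To get one, build a density of finite mass with a partition of unity and add up its translates. All divergences refer to $\mu$, and on $U$ we write $\mu=w\,dx$.

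\begin{lemma}\label{lem-field}
There is a complete $G$-invariant vector field $X$ on $M$ such that:
\begin{enumerate}[label={\rm (\alph*)}]
\item\label{Xa} $X(x)=-\chi(x)Ax$ on $B$, where the function $\chi\geq0$ equals $1$ near $p$ and has $q$ as its only zero in $B$.
\item\label{Xb} $\dv X>0$ on $M-GB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\theta(r)=e^{-2m/(2-r)}$ for $r<2$ and $\theta(r)=0$ for $r\geq2$. Choose a function $\chi$ on $U$ that is as in \ref{Xa} on $B$ and equals $\theta(|x|)/w(x)$ for $|x|\geq1$. Let $Z=-\chi(x)Ax$ on $U$ and $Z=0$ elsewhere. For $1\leq r=|x|<2$ one has
$$w\dv Z=\theta(r)\left(\frac{2m\,\langle Ax,x\rangle}{r(2-r)^2}-\tr A\right)\geq\theta(r)\,(2m-\tr A)>0.$$
Therefore $\dv Z\geq0$ on $M-B$, with strict inequality on $\partial B$ and on the shell $S=\{1<|x|<2\}$.

We now spread this shell over $N=M-G\overline B$. The manifold $N$ is connected: since $m\geq2$, a path can be diverted around each $g\overline B$ through the connected set $g(U-\overline B)$. By \ref{F1} and second countability, there are diffeomorphisms $\varphi_1,\varphi_2,\dots$ of $M$, each with compact support in $N$, such that the open sets $\varphi_n(S)$ cover $N$. Write $(\varphi_n)_*\mu=J_n\mu$ and put
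$$Z_n=J_n\,(\varphi_n)_*Z,\qquad V_n=\sum_{g\in G}g_*Z_n.$$

Near $G\overline B$ we have $Z_n=Z$. By \ref{D2}, $\dv Z_n$ is non-negative on $M-B$ and positive on $\varphi_n(S)$. Now $G$ preserves $\mu$, and $Z$ vanishes on $gU$ for $g\neq e$. It follows that the compactly supported $G$-invariant field $V_n$ equals $Z$ near $\overline B$, and that $\dv V_n$ is non-negative on $M-GB$ and positive on $G(\partial B)\cup\varphi_n(S)$.

If the numbers $\varepsilon_n>0$ decrease fast enough, then $c=\sum\varepsilon_n$ is finite and $\sum\varepsilon_nV_n$ converges, with all its derivatives, to a complete vector field (Lemma \ref{lem-series} in the Appendix). Since $M-GB=G(\partial B)\cup N$, the field $X=c^{-1}\sum\varepsilon_nV_n$ satisfies \ref{Xa} and \ref{Xb}.
\end{proof}

We shall see that any such $X$ proves Theorem \ref{thm-1}. Let $\Phi$ be its flow, which commutes with $G$. Inside $B$ the flow moves forward along the curves $s\mapsto e^{-sA}y$, at rate $\chi$. In particular $|x|$ does not increase, so a trajectory that enters $B$ stays there, and the same is true of each $gB$. Hence, if
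$$R=\bigcup_{t\in\R}\Phi_t(B),$$
then the open $\Phi$-invariant sets $gR$, $g\in G$, are pairwise disjoint. The complement $K=M-GR$ is closed and $\Phi$-invariant, and $\dv X>0$ on it. By \ref{D3},
\begin{equation}\label{eq-expansion}
\text{for $y\in K$ and $t\neq0$, the number $\Delta_t(y)-1$ has the sign of $t$.}
\end{equation}

\begin{lemma}\label{lem-dense}
The set $GR$ is dense in $M$.
\end{lemma}

\begin{proof}
We have $\int_K\Delta_1\,d\mu=\mu(\Phi_1(K))=\mu(K)<\infty$, while $\Delta_1>1$ on $K$. So $\mu(K)=0$ and $K$ has empty interior.
\end{proof}

\begin{proposition}\label{prop-basin}
Every $f\in\Aut(X)$ coincides on $R$ with $g\circ\Phi_t$ for some $(g,t)\in G\times\R$.
\end{proposition}

\begin{proof}
The zeros of $X$ in $B$ are $p$ and $q$. The divergence is $-\tr A<0$ at $p$, and it is $0$ at $q$, where $\chi$ and $d\chi$ vanish. At the zeros outside $GB$ it is positive. By \ref{D1}, $f$ preserves $Gp$ and $Gq$. After composing $f$ with an element of $G$, we may assume $f(p)=p$.

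Let $\Gamma=\{e^{-sA}q: s\in\R\}$ and $\gamma=\{e^{-sA}q:s>0\}$. By \ref{Xa}, $\gamma$ is a trajectory of $X$ that tends to $q$ in the past and to $p$ in the future. It is the only trajectory going from a point of $Gq$ to $p$. Indeed, if $\tau$ goes from $gq$ to $p$, then $\tau\subset gR\cap R$, so $g=e$. Thus $\tau$ is in $B$ at arbitrarily negative times, hence at all times, and so it lies on a curve $\{e^{-sA}y:s\in\R\}$ with $y\neq0$. This curve is closed in $\R^m-\{0\}$, so it contains $q$ and equals $\Gamma$. As $|x|$ decreases along $\tau$, we get $\tau\subset\gamma$, that is, $\tau=\gamma$.

Consequently $f(\gamma)=\gamma$. After composing $f$ with some $\Phi_t$, we may assume that $f$ fixes one point of $\gamma$, and therefore all of them. Take a ball $B'$ centred at $p$ so small that $B'$ and $f(B')$ lie in a ball centred at $p$ on which $\chi=1$. On that ball $\Phi_t=e^{-tA}$ for $t\geq0$. Since $\gamma$ meets $B'$, Lemma \ref{lem-linear} shows that $f$ is the identity on $B'$.

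The fixed set of $f$ is closed and $\Phi$-invariant. If $y\in B-\Gamma$, then $\chi$ has a positive lower bound on $\{e^{-sA}y:s\geq0\}$, so the trajectory of $y$ enters $B'$ and $f(y)=y$. As $m\geq2$, the set $B-\Gamma$ is dense in $B$. Hence $f$ is the identity on $B$, and so on $R$.
\end{proof}

Now let $f\in\Aut(X)$. Applying Proposition \ref{prop-basin} to $f\circ g$, we find for every $g\in G$ a map $f_g=h_g\circ\Phi_{t_g}$, with $(h_g,t_g)\in G\times\R$, that coincides with $f$ on the open set $gR$. By continuity, $f$ and $f_g$ have the same $1$-jet at every point of $\overline{gR}$.

\begin{lemma}\label{lem-match}
If $\overline{gR}$ meets $\overline{g'R}$, then $f_g=f_{g'}$.
\end{lemma}

\begin{proof}
Suppose $g\neq g'$ and take $y$ in the intersection. The translates of $R$ are open and disjoint, so $y\in K$. Write $f_{g'}^{-1}\circ f_g=k\circ\Phi_s$ with $(k,s)\in G\times\R$. This map fixes $y$, and its differential at $y$ is the identity. On the other hand $(k\circ\Phi_s)^*\mu=\Delta_s\,\mu$, because $k$ preserves $\mu$. Hence $\Delta_s(y)=1$, and $s=0$ by \eqref{eq-expansion}. Then $k=e$ by \ref{F2}.
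\end{proof}

The finitely many closed sets $\overline{gR}$ cover $M$ by Lemma \ref{lem-dense}. The union of those with $f_g=f_e$ and the union of the others are closed, and they are disjoint by Lemma \ref{lem-match}. As $M$ is connected, the second union is empty. Thus $f=f_e$ on $M$, and the homomorphism $(g,t)\mapsto g\circ\Phi_t$ is onto $\Aut(X)$.

Finally, suppose that $g\circ\Phi_t$ is the identity. Then $g(p)=p$, so $g=e$. The differential of $\Phi_t$ at $p$ is $e^{-tA}$, so $t=0$. This completes the proof of Theorem \ref{thm-1}.\qed

\begin{remark}
Nothing has to be known about the dynamics on $K$. The zeros of $X$ there need not be isolated or hyperbolic, and periodic trajectories are allowed. This is why no Morse function is required.
\end{remark}

\section{Actions on manifolds with boundary}\label{sec-4}

Let $P$ be a connected manifold with boundary, of dimension $\geq2$, and let $G\subset\Diff(P)$ be a finite group. The interior $M=P-\partial P$ is connected, dense and preserved by every diffeomorphism of $P$. So $G$ acts effectively on $M$, and Section \ref{sec-3} applies.

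The fields $V_n$ in the proof of Lemma \ref{lem-field} have compact support in $M$. By Lemma \ref{lem-series}, the $\varepsilon_n$ can be chosen so that their series converges smoothly on the whole of $P$. Then $X$ is a $G$-invariant vector field on $P$ that vanishes on $\partial P$ and is complete on $M$, hence on $P$. An automorphism of $X$ restricts to an automorphism of $X|_M$, so it equals $g\circ\Phi_t$ on $M$ for a unique pair $(g,t)$. By continuity the equality holds on $P$. Theorem \ref{thm-1} is therefore true for manifolds with boundary as well.

\section{Appendix}\label{sec-A}

For completeness we prove the standard convergence statement used above.

\begin{lemma}\label{lem-series}
Let $P$ be a manifold with possibly empty boundary, and let $V_1,V_2,\dots$ be vector fields on $P$ with compact supports in $M=P-\partial P$. There are numbers $0<\varepsilon_n\leq2^{-n}$ such that $\sum\varepsilon_nV_n$ converges locally uniformly on $P$, with all its derivatives, to a vector field $V$ whose restriction to $M$ is complete.
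\end{lemma}

\begin{proof}
Take compact sets $C_1,C_2,\dots$, each contained in a chart, whose interiors in $P$ cover $P$. Take also a proper function $u\colon M\to\R$. Choose $0<\varepsilon_n\leq2^{-n}$ so small that $|du(\varepsilon_nV_n)|\leq2^{-n}$ on $M$, and that on $C_1,\dots,C_n$ the components of $\varepsilon_nV_n$ and their derivatives of order $\leq n$ are bounded by $2^{-n}$.

The second condition gives the convergence. The first gives $|du(V)|\leq1$ on $M$. So during any bounded interval of time an integral curve of $V|_M$ remains in a compact subset of $M$, and $V|_M$ is complete.
\end{proof}

\end{document}
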